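\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\ogot}{\mathfrak{o}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\clif}{\mathbf{c}}
\newcommand{\mm}{\mathrm{m}}
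\newcommand{\hM}{\widehat{M}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Riemann-Roch character for every tensor power]{The Riemann-Roch character of an almost complex manifold: reduction for every tensor power}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a compact connected Lie group $G$ act on an almost complex manifold $M$ and on a line bundle $L\to M$. Paradan proved that quantization commutes with reduction for $L^k$ when $k$ is large. We show that for every $k\geq 1$, with no positivity or regularity assumption, the multiplicity of $V_\lambda$ in the Riemann-Roch character of $L^k$ is the quantization of the reduction of $M\times O_\rho\times\overline{O_{\lambda+\rho}}$. We deduce that Paradan's formula holds as soon as the convex hull of the coadjoint orbit through $2\rho/k$ consists of regular values of the moment map, and we prove that this condition is optimal. The manifold may be non-compact if the moment map is proper.
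\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

This paper concerns the `quantization commutes with reduction' principle for line bundles with no positivity. We have two aims: to give a multiplicity formula valid for all tensor powers, and to find the optimal hypothesis under which the usual formula holds.

Let $G$ be a compact connected Lie group, acting on a manifold $M$ with an invariant almost complex structure $J$. Let $L\to M$ be an equivariant Hermitian line bundle with an invariant Hermitian connection. Kostant's formula
\[
\Lcal(X)-\nabla_{X_M}=i\langle f,X\rangle,\qquad X\in\ggot,
\]
defines the moment map $f:M\to\ggot^*\simeq\ggot$. We write $\mm_\lambda(k)$ for the multiplicity of the irreducible representation $V_\lambda$ in the Riemann-Roch character $RR^G(M,L^k)$. Let $\theta=2\rho$ be the sum of the positive roots, and let $O_\xi$ be the orbit of $\xi\in\ggot$.

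Suppose that $M$ is compact and that $0$ is a regular value of $f$. Then $J$ induces a $\mathrm{Spin}^c$ structure on the orbifold $\Mcal_{red}=f^{-1}(0)/G$, and one asks whether
\begin{equation}\label{eq.QR}
\mm_0(k)=\Qcal(\Mcal_{red},L_{red}^k),
\end{equation}
where $\Qcal$ is the index of the twisted $\mathrm{Spin}^c$ Dirac operator. When the curvature of $L$ is a symplectic form compatible with $J$, this is the conjecture of Guillemin-Sternberg \cite{GS}, proved in \cite{Mei98,MS,TZ}. For arbitrary $(J,L)$, Paradan \cite[Theorem A]{P} proved (\ref{eq.QR}) when $G$ is a torus, and also when the ball of radius $\|\theta\|/k$ consists of regular values of $f$. Related results are in \cite{Mei96,JK,CKT}. An example of Vergne, given in \cite{P}, shows that (\ref{eq.QR}) can fail for small $k$.

The closest later results are those of Paradan and Vergne. In \cite{PV19} they allow $0$ to be singular. They obtain (\ref{eq.QR}) for large $k$, and for all $k\geq1$ if the curvature is semi-positive. In \cite{PV17} they compute the multiplicities of any $\mathrm{Spin}^c$ Dirac operator as finite sums of quantizations of reduced spaces, and Hochs-Song \cite{HS} extend this to proper moment maps. In our situation these reduced spaces are formed with the map $kf+\frac12h$, where $h$ is a moment map for $\det(\T M,J)$. The term $h$ depends on $M$ and is not bounded in terms of $G$.

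Our first result uses only the map $f$. From now on $M$ may be non-compact, and {\em we assume that $f$ is proper}. The numbers $\mm_\lambda(k)$ are then defined as in the Hamiltonian case \cite{MZ,P11} (see subsection \ref{subsec.proper}). Consider the quotient
\[
\Xcal_{\lambda,k}=\big\{(m,\xi,\eta)\in M\times O_\rho\times O_{\lambda+\rho}\ :\ kf(m)+\xi=\eta\big\}\big/G .
\]
We give $O_\rho$ its usual complex structure and $O_{\lambda+\rho}$ the opposite one. We let $\hL$ be the product of $L^k$, of the trivial bundle on $O_\rho$, and of the line bundle of weight $-\lambda$ on $O_{\lambda+\rho}\simeq G/T$.

\medskip

{\bf Theorem A}\hspace{5mm}{\it For every $k\geq1$ and every dominant weight $\lambda$,
\[
\mm_\lambda(k)=\Qcal(\Xcal_{\lambda,k},\hL_{red}).
\]}

When the level is regular, the right side is the index of a $\mathrm{Spin}^c$ Dirac operator on the orbifold $\Xcal_{\lambda,k}$. When it is singular, it is the localized index of Definition \ref{def.Q}, which we compute on an explicit orbifold desingularization in Proposition \ref{prop.desing}.

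We turn to the ordinary reduced space $\Mcal_{\lambda,k}=(kf)^{-1}(\lambda)/G_\lambda$. It is the reduction at $0$ of $M\times\overline{O_\lambda}$, and it carries the bundle $L_{\lambda,k}$ induced by $L^k\otimes\C_{-\lambda}$. Put
\[
\Zcal=\sum_{\alpha>0}[0,\alpha]=\rho+\conv(W\rho),\qquad K_\lambda=G\cdot(\lambda+\Zcal).
\]
We will see that $K_\lambda=O_{\lambda+\rho}+O_\rho$ and that $K_0=\conv(O_\theta)$.

\medskip

{\bf Theorem B}\hspace{5mm}{\it Let $k\geq1$. If $K_\lambda$ consists of regular values of $kf$, then
\begin{equation}\label{eq.B}
\mm_\lambda(k)=\Qcal(\Mcal_{\lambda,k},L_{\lambda,k}).
\end{equation}
In particular, (\ref{eq.QR}) holds whenever $\frac1k\conv(O_\theta)$ consists of regular values of $f$.

More generally, (\ref{eq.B}) holds, even if $\lambda$ is a singular value, under the condition
\begin{itemize}
\item[(H)] if $kf(m)\in\lambda+\rho+\conv(O_\rho)$, then $\tgot\cap\ggot_m$ acts on $L^k_m$ by the weight $\lambda$.
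\end{itemize}}

\medskip

The set $K_0$ does not depend on a scalar product. It lies in the ball of radius $\|\theta\|$, and it is $\{0\}$ for a torus. So Theorem {\bf B} contains both cases of \cite[Theorem A]{P}. For $\lambda=0$, condition (H) holds for all large $k$, and $\mm_0(k)$ is a quasi-polynomial from the first $k$ for which it holds (Remark \ref{rem.poly}).

As an example, take $G=SU(n)$, $M=\Pbb^{n-1}$ and $L=\Ocal(-1)$. Here $\Mcal_{red}$ is empty, and (\ref{eq.QR}) fails for $k=n$. Theorem {\bf B} applies for all $k>n$, while the ball condition requires $k>n\sqrt{(n+1)/3}$. The case $n=k=2$ is Vergne's example. There $\Xcal_{0,2}$ is a point, and it carries the missing multiplicity $-1$.

Paradan also has a finer condition \cite[Theorem B]{P}: it asks that $k\|\beta\|^2>\langle\theta,\beta\rangle$ for each dominant $\beta\neq0$ with $M^\beta\cap f^{-1}(\beta)\neq\emptyset$. Take $n=2a^2$, and let $M$ be the orbit of the $SU(n)$-weight $\beta=(a,1,\dots,1,-1,\dots,-1,-a)$, with the line bundle of weight $\beta$ and any invariant $J$. That condition requires $k>n/4$, while Theorem {\bf B} applies for $k\geq\sqrt{2n}$.

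The next theorem shows that the zonotope $\Zcal$ describes exactly how far a highest weight can lie from the moment image.

\medskip

{\bf Theorem C}\hspace{5mm}{\it Let $P\subset\tgot$ be a convex polytope whose vertices are weights. Let $k\geq1$, and let $\lambda$ be a dominant weight. The following are equivalent:

(i) there is a compact connected $(M,J,L)$ with $f(M)=G\cdot P$ and $\mm_\lambda(k)\neq0$;

(ii) $kP$ meets $K_\lambda$.}

\medskip

Call a closed invariant set $K\subset\ggot$ containing $\lambda$ {\em $(\lambda,k)$-sufficient} if (\ref{eq.B}) holds for all compact $(M,J,L)$ such that $K$ consists of regular values of $kf$. By Theorem {\bf B}, $K_\lambda$ is $(\lambda,k)$-sufficient.

\medskip

{\bf Corollary D}\hspace{5mm}{\it
(i) If the center of $G$ has positive dimension, then for all $\lambda$ and $k$, no proper closed invariant subset of $K_\lambda$ is $(\lambda,k)$-sufficient.

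(ii) Suppose that $k=1$, or that $G$ has rank at least $2$. Then $\conv(O_\theta)$ is the smallest compact convex $(0,k)$-sufficient set.

(iii) The set $\{0\}$ is $(0,k)$-sufficient if and only if $G$ is a torus, or $G=SO(3)$ and $k\geq2$, or $G=SU(2)$ and $k\geq3$.}

\medskip

By (iii), for a non-abelian group of rank at least $2$, no lower bound on $k$ depending only on $G$ can ensure (\ref{eq.QR}). Convexity cannot be dropped from (ii): for $SU(2)$, the union of the orbits through $0$, $\rho$ and $\theta$ is $(0,1)$-sufficient. We do not classify the non-convex sufficient sets.

\medskip

We now describe the method. We use the localization of the Riemann-Roch character by an equivariant map, which goes back to Atiyah, Witten and Vergne and was developed in \cite{P,PV19}; it is reviewed in Section \ref{sec.loc}. In \cite{P}, the restriction on $k$ comes from a loss $\langle\theta,\beta\rangle$ in the estimate of the weights at a critical point $\beta$. Our main observation is that the tangent weights of two flag manifolds cancel this loss exactly, provided that the moment map is shifted by $\rho$ on each of them. This is the identity (\ref{eq.key}). Together with the vanishing criterion of Section \ref{sec.vanishing}, it gives Theorem {\bf A} in Section \ref{sec.A}. In Section \ref{sec.B} we remove the two shifts near $(kf)^{-1}(K_\lambda)$ and obtain Theorem {\bf B}. Section \ref{sec.C} proves Theorem {\bf C} and Corollary {\bf D}, using toric fibrations over $G/T$ with twisted almost complex structures.

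\bigskip

\begin{center}{\bf Notation}\end{center}

We fix a maximal torus $T$ with Lie algebra $\tgot$, Weyl group $W$, weight lattice $\Lambda$ and positive chamber $\tgot_+$. An invariant scalar product identifies $\ggot^*$ with $\ggot$. We write $\widehat R(G)$ for the group of formal integral combinations of irreducible characters, and $[\,\cdot\,]^G$ for the multiplicity of the trivial one. We also use:
\begin{itemize}
\item[] $X_N(p)=\frac{d}{dt}\big|_{t=0}\exp(-tX)\cdot p$ : the vector field generated by $X\in\ggot$ on $N$
\item[] $\ggot_p$ : the Lie algebra of the stabilizer of $p$
\item[] $\Tr|A|=\Tr(A^*A)^{1/2}$, for an endomorphism $A$ of a real Euclidean space
\item[] $F=G/T$, with the complex structure whose tangent weights at $eT$ are the positive roots; $\overline F$ has the opposite structure
\item[] $\mu_x=g\cdot\mu$, for $\mu\in\tgot$ and $x=gT\in F$
\item[] $L_\mu=G\times_T\C_\mu$, for $\mu\in\Lambda$; its moment map is $x\mapsto\mu_x$.
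\end{itemize}
For $\lambda$ dominant we have $RR^G(F,L_\lambda)=V_\lambda$ and $RR^G(\overline F,L_{-\lambda})=V_\lambda^*$. Note that $-O_\rho=O_\rho$.

\section{Localized Riemann-Roch characters}\label{sec.loc}

In this section and the next one, $N$ is a $G$-manifold with an invariant almost complex structure $J$, and $E\to N$ is an equivariant Hermitian vector bundle. A smooth equivariant map $\Psi:N\to\ggot$ defines the invariant vector field $\kappa_p=(\Psi(p))_N(p)$. Its zero set is
\[
C_\Psi=\{p\in N\ :\ \Psi(p)\in\ggot_p\}.
\]

\subsection{The localized character}

Let $\clif(v)=v\wedge\,-\,\iota(v)$ be the Clifford action on $\wedge_J\T N\otimes E$. If $C_\Psi$ is compact, the symbol $(p,v)\mapsto\clif(v-\kappa_p)$ is transversally elliptic. Its index is denoted by $RR^G(N,E,\Psi)\in\widehat R(G)$. We need the following properties (see \cite{At} and \cite[Sections 3 and 4]{P}).

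\smallskip

(L1) The index does not change under a homotopy $\Psi_t$ such that the sets $C_{\Psi_t}$ stay in a compact set. In particular we may modify $\Psi$ on a compact set, or multiply it by a positive invariant function. If $N$ is compact, the index is $RR^G(N,E)$.

\smallskip

(L2) If finitely many disjoint invariant open sets $U_j$ cover $C_\Psi$, then $RR^G(N,E,\Psi)=\sum_jRR^G(U_j,E,\Psi)$.

\smallskip

(L3) Let $H$ be a compact Lie group, and let $\Pcal\to N$ be an equivariant principal $H$-bundle with an invariant connection. Let $Y$ be a compact almost complex $H$-manifold with an equivariant bundle $E'$. Give $\pi:\Pcal\times_HY\to N$ the sum of the horizontal and vertical complex structures. Then
\[
RR^G\big(\Pcal\times_HY,\ \pi^*E\otimes(\Pcal\times_HE'),\ \Psi\circ\pi\big)
=RR^G\big(N,\ E\otimes(\Pcal\times_HRR^H(Y,E')),\ \Psi\big).
\]
For $\Pcal=N\times G$ this is the product formula for $N\times Y$.

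\smallskip

To check (L3), split the vector field of $\Psi\circ\pi$ into its horizontal and vertical parts $\kappa^h+\kappa^v$. Let $0\leq t\leq1$. If $\kappa^h+t\kappa^v$ is orthogonal to the orbit, then pairing it with $\kappa^h+\kappa^v$ gives $\kappa^h=0$. So the symbols $\clif(v-\kappa^h-t\kappa^v)$ form a transversally elliptic homotopy. For $t=0$ we get the product of the symbol on $N$ with the elliptic symbol on $Y$, and \cite[Theorems 3.1 and 3.5]{At} apply.

\subsection{Abstract moment maps}

Following Karshon \cite{Kar}, an equivariant map $\Phi:N\to\ggot$ is an {\em abstract moment map} if $\langle\Phi,X\rangle$ is locally constant on the zero set $N^X$ of $X_N$, for each $X\in\ggot$. Such maps form a vector space. The moment map of a line bundle is an example, and so is $x\mapsto\mu_x$ on $F$, for any $\mu\in\tgot$.

\begin{lem}\label{lem.abstract}
Let $\Phi$ be an abstract moment map.

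(i) The set of points $p$ such that $\Phi(p)\perp\ggot_p$ is open.

(ii) The function $\|\Phi\|$ takes finitely many values on each compact subset of $C_\Phi$.

(iii) If $d\Phi_p$ is onto, then $\ggot_p=0$.
\end{lem}

{\em Proof :} Let $q$ lie in a small ball of a linear slice at $p$. Then $\ggot_q\subset\ggot_p$, and each $X\in\ggot_q$ fixes the segment $[p,q]$. Hence $\Phi(q)$ and $\Phi(p)$ have the same orthogonal projection on $\ggot_q$. This gives (i). If $q\in C_\Phi$, then $\Phi(q)$ equals this projection. Since $\Phi(p)$ is fixed by $G_p$, and the $\ggot_q$ fall into finitely many $G_p$-conjugacy classes, we get (ii). Finally, for $X\in\ggot_p$, the linear form $d\langle\Phi,X\rangle_p$ is $X$-invariant and vanishes on $\T_p(N^X)$. So it is zero, which gives (iii). $\Box$

\medskip

By (i), the level $\Phi^{-1}(0)$ has an invariant open neighbourhood $U$ such that $U\cap C_\Phi=\Phi^{-1}(0)$.

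\begin{defi}\label{def.Q}
Let $\Phi$ be an abstract moment map with $\Phi^{-1}(0)$ compact, and let $N_{red}=\Phi^{-1}(0)/G$. We set
\[
\Qcal(N_{red},E_{red})=\Qcal(N,E,\Phi):=\big[RR^G(U,E,\Phi)\big]^G .
\]
\end{defi}

This is the localized index used in \cite{PV19}. If $0$ is a regular value, then $N_{red}$ is an orbifold with a $\mathrm{Spin}^c$ structure induced by $J$, and $\Qcal(N,E,\Phi)$ is the index of its Dirac operator twisted by $E_{red}$ \cite[Sections 6.1 and 6.2]{P}.

\subsection{Proper moment maps}\label{subsec.proper}

Let $(M,J,L,f)$ be as in the introduction. By Lemma \ref{lem.abstract}, the set of values of $\|f\|$ on $C_f$ is closed and discrete. For $r$ outside this set, the open set $M_r=\{\|f\|<r\}$ meets $C_f$ in a compact set. We define $\mm_\lambda(k)$ to be the multiplicity of $V_\lambda$ in $RR^G(M_r,L^k,f)$ for $r$ large. The proof of Theorem {\bf A} shows that it does not depend on $r$. If $M$ is compact, it is the usual multiplicity, by (L1).

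\section{A vanishing criterion}\label{sec.vanishing}

Let $p\in N$ and $X\in\ggot_p$. Let $iw_1,iw_2,\dots$ be the eigenvalues of $X$ on $(\T_pN,J)$, and let $\varepsilon_p(X)$ be the least eigenvalue of $-iX$ on $E_p$. We put
\[
\tau_p(X)=\sum_j\max(w_j,0),\qquad n(X)=\tfrac14\Tr|\mathrm{ad}\,X|,
\]
\[
d_p(X)=\varepsilon_p(X)+\tau_p(X)-2n(X).
\]
For $X\in\tgot$ we have $n(X)=\frac12\sum_{\alpha>0}|\langle\alpha,X\rangle|$.

\begin{prop}\label{prop.vanishing}
If $C_\Psi$ is compact and $d_p(\Psi(p))>0$ for all $p\in C_\Psi$, then $[RR^G(N,E,\Psi)]^G=0$.
\end{prop}

For moment maps, this criterion is contained in the computations of \cite[Sections 6.3 and 6.4]{P} and \cite{PV17}. The maps that we shall use contain cut-off functions, so we include a proof for general $\Psi$. It follows the analytic method of Tian-Zhang \cite{TZ} and Hochs-Song \cite{HS}. We first record the consequence that we need.

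\begin{coro}\label{coro.vanishing}
Suppose that $C_\Psi$ is compact, and that $d_p(\Psi(p))>0$ at each $p\in C_\Psi$ with $\Psi(p)\neq0$. Let $\Phi$ be an abstract moment map such that $\Phi^{-1}(0)=\Psi^{-1}(0)$ and $\Phi=\Psi$ near this set. Then $[RR^G(N,E,\Psi)]^G=\Qcal(N,E,\Phi)$.
\end{coro}

{\em Proof :} By Lemma \ref{lem.abstract} (i), $\Psi^{-1}(0)$ is open and closed in $C_\Psi$. Apply (L2), and apply Proposition \ref{prop.vanishing} to a neighbourhood of the rest of $C_\Psi$. $\Box$

\medskip

{\em Proof of Proposition \ref{prop.vanishing} :} Choose a complete invariant Hermitian metric on $N$ and an invariant Clifford connection on $\wedge_J\T N\otimes E$. Let $D$ be the Dirac operator, and put
\[
D_t=D-it\,\clif(\kappa),\qquad \mu(X)=\Lcal(X)-\nabla_{X_N}.
\]
We use Braverman's index theorem \cite[Lemma 2.7, Theorems 2.9 and 5.5]{Br}. After multiplying $\Psi$ by a suitable positive invariant function, which does not affect the hypothesis, the following holds. The ratio $|\kappa|^2/(1+\|\nabla\kappa\|+\|\mu(\Psi)\|)$ tends to infinity at infinity, and for each $t\geq1$ the number $[RR^G(N,E,\Psi)]^G$ is the index of the essentially self-adjoint graded operator $D_t$ on invariant $L^2$ sections. We will show that $D_t$ has no invariant kernel for large $t$.

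On invariant sections we have $\nabla_\kappa=-\mu(\Psi)$. Hence, on these sections,
\begin{equation}\label{eq.square}
D_t^2=D^2+t^2|\kappa|^2+tR,\qquad R=-i\sum_a\clif(e_a)\clif(\nabla_{e_a}\kappa)-2i\mu(\Psi),
\end{equation}
where $(e_a)$ is an orthonormal frame. The equivariance of $\Psi$ gives $\dv\kappa=0$, so $R$ is Hermitian.

\smallskip

{\bf Step 1.} Let $p\in C_\Psi$, $\beta=\Psi(p)$ and $A=-\nabla\kappa|_p$. We claim that
\begin{equation}\label{eq.pointwise}
R_p+\Tr|A|\ \geq\ 2d_p(\beta).
\end{equation}
Let $\ell$ be the action of $\beta$ on $\T_pN$, with complex eigenvalues $iw_j$. Write $\T_pN=\ngot\oplus\ogot$, where $\ogot\simeq\ggot/\ggot_p$ is tangent to the orbit and $\ngot=\ogot^\perp$. We have $Av=\ell v-(d\Psi(v))_N(p)$, so $A-\ell$ takes values in $\ogot$. Since $\kappa$ is invariant, $A$ vanishes on $\ogot$ and commutes with $\ell$. Therefore
\[
A=\begin{pmatrix}\ell_\ngot&0\\ B&0\end{pmatrix},\qquad B\ell_\ngot=\ell_\ogot B,\qquad
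S:=A-A^*-\ell=\begin{pmatrix}\ell_\ngot&-B^*\\ B&-\ell_\ogot\end{pmatrix}.
\]
The endomorphism $\mu(\beta)_p$ is the action of $\beta$ on the fiber. On $\wedge_J\T_pN$ this action is $\frac14\sum\clif(e_a)\clif(\ell e_a)+\frac i2\sum w_j$. The map $A-\frac12\ell$ has trace zero, and its antisymmetric part is $\frac12S$. We get
\[
R_p\ \geq\ \frac i2\sum_a\clif(e_a)\clif(Se_a)+\sum_jw_j+2\varepsilon_p(\beta)\ \geq\ -\frac12\Tr|S|+\sum_jw_j+2\varepsilon_p(\beta).
\]
The second inequality is seen by putting $S$ in normal form.

Let $H_\ngot=(B^*B-\ell_\ngot^2)^{1/2}$ and $H_\ogot=(BB^*-\ell_\ogot^2)^{1/2}$. Then $A^*A=H_\ngot^2\oplus0$ and $S^*S=H_\ngot^2\oplus H_\ogot^2$. The isomorphism $B:(\ker B)^\perp\to\mathrm{im}\,B$ intertwines $H_\ngot$ with $H_\ogot$, and $|\ell_\ngot|$ with $|\ell_\ogot|$. Moreover $H_\ngot=|\ell_\ngot|$ on $\ker B$, and $H_\ogot=|\ell_\ogot|$ on $\ker B^*$. Hence
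\begin{align*}
\Tr|A|-\tfrac12\Tr|S|&=\tfrac12(\Tr H_\ngot-\Tr H_\ogot)=\tfrac12(\Tr|\ell_\ngot|-\Tr|\ell_\ogot|)\\
&=\sum_j|w_j|-\Tr|\ell_\ogot|\ \geq\ \sum_j|w_j|-4n(\beta).
\end{align*}
Adding the two estimates gives (\ref{eq.pointwise}).

\smallskip

{\bf Step 2.} By (\ref{eq.pointwise}), at each $p\in C_\Psi$ there is an endomorphism $\Xi$ of $\T_pN$, of operator norm $<1$, such that $R_p+\Tr(\Xi\,\nabla\kappa)>0$. These conditions are open and convex in $\Xi$. A partition of unity gives a smooth field $\Xi$, of norm $<1$ everywhere, which satisfies the inequality along $C_\Psi$. The vector field $V=\Xi\kappa$ then satisfies
\[
|V|<|\kappa|\ \text{ outside }C_\Psi,\qquad V=0\ \text{ and }\ R+\dv V>0\ \text{ on }C_\Psi .
\]
For a compactly supported section $s$, integration by parts gives
\[
t\int(\dv V)\,|s|^2=-2t\,\mathrm{Re}\int\langle\nabla_Vs,s\rangle\ \leq\ \|\nabla s\|^2+t^2\int|V|^2|s|^2 .
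\]
Suppose that $s$ is invariant and supported in a fixed compact set. By (\ref{eq.square}) and the Lichnerowicz formula, there are constants $c,c'>0$ such that, for large $t$,
\[
\|D_ts\|^2\ \geq\ \int\Big\langle\big(t(R+\dv V)+t^2(|\kappa|^2-|V|^2)-c'\big)s,s\Big\rangle\ \geq\ ct\|s\|^2 .
\]

\smallskip

{\bf Step 3.} Outside a compact set we have $|\kappa|^2\geq1+\|R\|$. For invariant $s$ with compact support in that region, (\ref{eq.square}) gives $\|D_ts\|^2\geq t\|s\|^2$ for $t\geq1$. Choose invariant functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ has compact support and $\chi_2$ is supported in that region. We have
\[
\|D_ts\|^2=\sum_{j=1,2}\Big(\|D_t(\chi_js)\|^2-\big\|\,|d\chi_j|\,s\big\|^2\Big).
\]
So, for large $t$, we have $\|D_ts\|\geq\|s\|$ for all invariant compactly supported $s$. These sections form a core for $D_t$ on invariant sections, and the kernel is zero. $\Box$

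\section{Reduction with two $\rho$-shifts}\label{sec.A}

Fix $k$ and $\lambda$. We work on
\[
\hM=M\times F\times\overline F,\qquad \hL=L^k\boxtimes\C\boxtimes L_{-\lambda},
\]
with the following abstract moment maps, where $p=(m,x,y)$:
\[
\Phi_0(p)=kf(m)-\lambda_y,\qquad b(p)=\rho_x-\rho_y,\qquad \Phi=\Phi_0+b .
\]
The map $\Phi_0$ is the moment map of $\hL$, and $\Phi^{-1}(0)/G=\Xcal_{\lambda,k}$.

\begin{lem}\label{lem.key}
For the bundle $\hL\to\hM$, and for $p=(m,x,y)$ and $X\in\ggot_p$, we have
\begin{equation}\label{eq.key}
d_p(X)=\langle\Phi(p),X\rangle+\tau_m(X),
\end{equation}
where $\tau_m(X)\geq0$ is computed on $\T_mM$.
\end{lem}

{\em Proof :} We have $\varepsilon_p(X)=\langle\Phi_0(p),X\rangle$. The weights of $X$ on $\T_xF$ are the numbers $\langle\alpha_x,X\rangle$ with $\alpha>0$. Since $\max(w,0)=\frac12(|w|+w)$, the factor $F$ contributes $n(X)+\langle\rho_x,X\rangle$ to $\tau_p(X)$. In the same way, $\overline F$ contributes $n(X)-\langle\rho_y,X\rangle$. The two terms $n(X)$ cancel the term $-2n(X)$ in $d_p(X)$. $\Box$

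\subsection{Proof of Theorem A}\label{subsec.A}

Let $c_0=\|\rho\|+\|\lambda+\rho\|$, so that $\|\Phi-kf\|\leq c_0$. Let $\chi:M\to[0,1]$ be invariant, with compact support, and equal to $1$ near $\{\|kf\|\leq2c_0\}$. Put
\[
\Psi_1=kf+\chi\,(\Phi-kf).
\]
Where $\chi=1$, we have $\Psi_1=\Phi$. Elsewhere we have $\|\Psi_1\|>c_0\geq\|\Phi-\Psi_1\|$. It follows that $\Psi_1^{-1}(0)=\Phi^{-1}(0)$, that $\Psi_1=\Phi$ near this set, and that
\begin{equation}\label{eq.positive}
\langle\Phi,\Psi_1\rangle>0\quad\text{wherever }\Psi_1\neq0 .
\end{equation}
Take $r$ as in subsection \ref{subsec.proper}, so large that $M_r$ contains the support of $\chi$. Let $\hM_r=M_r\times F\times\overline F$. By (L3) and (L1),
\begin{equation}\label{eq.shift}
\big[RR^G(M_r,L^k,f)\otimes V_\lambda^*\big]^G=\big[RR^G(\hM_r,\hL,kf)\big]^G=\big[RR^G(\hM_r,\hL,\Psi_1)\big]^G .
\end{equation}
By (\ref{eq.key}) and (\ref{eq.positive}), Corollary \ref{coro.vanishing} applies to $\Psi_1$. So the last number in (\ref{eq.shift}) is $\Qcal(\hM,\hL,\Phi)$. It does not depend on $r$, and the theorem is proved. $\Box$

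\subsection{The singular case}

We now compute $\Qcal(\hM,\hL,\Phi)$ and $\Qcal(\hM,\hL,\Phi_0)$ as indices on orbifolds, for arbitrary levels. We may assume that no non-zero element of $\ggot$ acts trivially on a component of $M$. Indeed, by (L3), neither number changes if we replace $M$ by $M\times\Pbb(V\oplus\C)$, with $V$ a faithful representation, and pull back $L$ and $f$.

Let $h$ be a moment map for $\det(\T M,J)$. For $a\in\tgot$, put
\[
\sigma_a(m,x,y)=\tfrac12h(m)+a_x .
\]
The use of $\frac12h$ to make small shifts harmless is borrowed from \cite{PV17}.

\begin{prop}\label{prop.desing}
Let $(\Theta,\Theta')$ be either $(\Phi,\sigma_a)$ or $(\Phi_0,b+\sigma_a)$. Let $U$ be a relatively compact invariant open neighbourhood of $\Theta^{-1}(0)$. There is $c>0$ such that, for $\|a\|<c$ and $0<s<c$,
\[
\Qcal(\hM,\hL,\Theta)=\Qcal(U,\hL,\Theta+s\Theta').
\]
For each such $s$ and almost every such $a$, zero is a regular value of $\Theta+s\Theta'$.
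\end{prop}

{\em Proof :} For $X\in\ggot_m$ with weights $w_j$ on $\T_mM$, we have $\langle h(m),X\rangle=\sum w_j$. By our assumption, $\sum|w_j|>0$ if $X\neq0$. By compactness, there is $c>0$ such that $\sum|w_j|\geq2c\|X\|$ over $\overline U$. For $\|a\|<c$, $p\in U$ and $X\in\ggot_p$, we get $\langle\sigma_a(p),X\rangle\leq\tau_m(X)$. Then (\ref{eq.key}) gives
\begin{equation}\label{eq.theta}
\langle\Theta(p)+\Theta'(p),X\rangle\leq d_p(X).
\end{equation}

Let $U'\subset U$ be an invariant open neighbourhood of $\Theta^{-1}(0)$ on which $\Theta(p)\perp\ggot_p$. Let $u:U'\to[0,1]$ be invariant, with compact support, and equal to $1$ near $\Theta^{-1}(0)$. Put $\Psi=\Theta+su\Theta'$. For small $s$, the zeros of $\Psi$, and those of $\Theta+s\Theta'$ in $U$, lie in the interior of $\{u=1\}$. Suppose that $p\in U'$ and that $\beta=\Psi(p)\in\ggot_p$ is non-zero. Then $\|\beta\|^2=su\langle\Theta'(p),\beta\rangle$, and (\ref{eq.theta}) gives $d_p(\beta)\geq\langle\Theta'(p),\beta\rangle>0$. The formula follows from (L1) and Corollary \ref{coro.vanishing}, applied on $U'$.

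The variable $x$ enters $\Theta+s\Theta'$ through the term $(\rho+sa)_x$ in the first case, and $s(\rho+a)_x$ in the second. For small $a$, each of these is a submersion $(x,a)\mapsto\ggot$, because $\rho$ is regular. The last assertion follows from Sard's theorem. $\Box$

\section{Removing the shifts}\label{sec.B}

\begin{lem}\label{lem.convex}
We have $O_{\lambda+\rho}+\conv(O_\rho)\subset K_\lambda$ and $K_0=\conv(O_\theta)$.
\end{lem}

Both facts are known (see \cite{BG} and \cite[Proposition 9]{CKM}), and we recall the short proofs.

\smallskip

{\em Proof :} Write $\xi^+$ for the dominant conjugate of $\xi\in\ggot$. Let $\eta\in\ggot$ and $\zeta\in\conv(O_\rho)$. We claim that $(\eta+\zeta)^+\in\eta^++\conv(W\rho)$. The singular elements of $\ggot$ have codimension at least $3$. So, by continuity, we may assume that $\eta+t\zeta$ is regular for $t\in[0,1]$. The derivative of $(\eta+t\zeta)^+$ is then the projection on $\tgot$ of a conjugate of $\zeta$. It lies in $\conv(W\rho)$ by Kostant's convexity theorem \cite{Ko}. Integrating gives the claim, and hence the first assertion.

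Clearly $\Zcal\subset\conv(W\theta)$, so $K_0\subset\conv(O_\theta)$. Conversely, let $\xi\in\conv(O_\theta)$ be dominant, and let $X\in\tgot$. Let $X'$ be the point of $\tgot_+$ nearest to $X$. Then $X-X'$ is a combination, with non-positive coefficients, of the simple roots orthogonal to $X'$. Let $\theta'\in\Zcal$ be the sum of the roots which are positive on $X'$. It is orthogonal to those simple roots. Hence
\[
\langle\xi,X\rangle\leq\langle\xi,X'\rangle\leq\langle\theta,X'\rangle=\langle\theta',X'\rangle=\langle\theta',X\rangle .
\]
So no linear form separates $\xi$ from $\Zcal$, and $\xi\in\Zcal$. $\Box$

\medskip

{\em Proof of Theorem B :} If $K_\lambda$ consists of regular values of $kf$, then (H) holds, by Lemma \ref{lem.convex} and Lemma \ref{lem.abstract} (iii). So we assume (H). Consider the compact invariant set
\[
\Acal=\big\{(m,x,y)\in\hM\ :\ kf(m)-(\lambda+\rho)_y\in\conv(O_\rho)\big\}.
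\]
We have $\Phi_0(p)\perp\ggot_p$ for $p\in\Acal$. Indeed, by equivariance we may take $y=eT$. Then $\ggot_p\subset\tgot\cap\ggot_m$, and the assertion follows from (H). By Lemma \ref{lem.abstract} (i), the same orthogonality holds on a relatively compact invariant open neighbourhood $U$ of $\Acal$. Moreover, for $t\in[0,1]$, the map
\begin{equation}\label{eq.path}
\Phi_0+tb=kf-(\lambda+\rho)_y+\big((1-t)\rho_y+t\rho_x\big)
\end{equation}
can vanish only on $\Acal$.

Take $\Psi_1$ as in subsection \ref{subsec.A}, with $\chi=1$ on $U$. Let $u:\hM\to[0,1]$ be invariant, with compact support in $U$, and equal to $1$ near $\Acal$. Put
\[
\Psi_2=\Psi_1-ub .
\]
On $U$ we have $\Psi_2=\Phi_0+(1-u)b$, and outside $U$ we have $\Psi_2=\Psi_1$. By (\ref{eq.path}), all the zeros of $\Psi_2$ lie in $\Acal$, and $\Psi_2=\Phi_0$ near $\Acal$. In particular $\Psi_2^{-1}(0)=\Phi_0^{-1}(0)$.

Suppose that $\beta=\Psi_2(p)\in\ggot_p$ is non-zero. If $p\notin U$, then $d_p(\beta)>0$ by (\ref{eq.key}) and (\ref{eq.positive}). If $p\in U$, then $\langle\Phi_0(p),\beta\rangle=0$, so $\|\beta\|^2=(1-u)\langle b(p),\beta\rangle$. Therefore
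\[
d_p(\beta)\geq\langle\Phi(p),\beta\rangle=\langle b(p),\beta\rangle>0 .
\]
By (\ref{eq.shift}), (L1) and Corollary \ref{coro.vanishing}, we obtain
\[
\mm_\lambda(k)=\Qcal(\hM,\hL,\Phi_0).
\]
Finally, $\hL$ and $\Phi_0$ are pulled back from $M\times\overline{O_\lambda}$. The projection $\hM\to M\times\overline{O_\lambda}$ is a composition of two fibrations, with fibers $F$ and $\overline{G_\lambda/T}$. On each fiber the trivial bundle has Riemann-Roch character $1$. So (L3) gives $\Qcal(\hM,\hL,\Phi_0)=\Qcal(\Mcal_{\lambda,k},L_{\lambda,k})$. $\Box$

\begin{rem}\label{rem.poly}\upshape
Let $\lambda=0$. By Lemma \ref{lem.abstract} (i) and properness, (H) holds for large $k$. If it holds for $k_0$, then it holds for all $k\geq k_0$, because $\rho+\conv(O_\rho)$ is convex and contains $0$. The proof of Proposition \ref{prop.desing} applies without change to $\Theta=f$ in place of $\Phi_0=kf$. It gives one orbifold
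\[
\big\{p\in U\ :\ f+s(b+\sigma_a)=0\big\}\big/G
\]
on which $\mm_0(k)$ is the index of the Dirac operator twisted by $L_{red}^k$, for all $k\geq k_0$. By Kawasaki's formula \cite{Kaw}, $\mm_0(k)$ is a quasi-polynomial on this range.
\end{rem}

\section{Optimality}\label{sec.C}

\subsection{Proof of Theorem C}

If $\mm_\lambda(k)\neq0$, then $\Xcal_{\lambda,k}$ is not empty, by Theorem {\bf A}. So $kf(M)$ meets $O_{\lambda+\rho}+O_\rho$, which lies in $K_\lambda$ by Lemma \ref{lem.convex}. Thus (i) implies (ii).

Assume (ii). Replacing $P$ by a $W$-conjugate, we may suppose that $kP$ meets $\lambda+\Zcal$. Let $v_i$ be the vertices of $P$. Consider the rational polytope of all $x=(x_i,x_\alpha)$, with $\alpha$ running over the positive roots, such that
\begin{equation}\label{eq.box}
x_i\geq0,\qquad\sum_ix_i=k,\qquad0\leq x_\alpha\leq1 .
\end{equation}
Put $\omega(x)=\sum x_iv_i-\sum x_\alpha\alpha$. This polytope contains a rational point $x^0$ with $\omega(x^0)=\lambda$. Let $\nu$ be a common denominator of the coordinates of $x^0$. Let $\Scal$ be the finite set of those $x$ which satisfy (\ref{eq.box}), have coordinates in $\frac1\nu\Z$, and have $\omega(x)\in\Lambda$. Then $x^0\in\Scal$.

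For each family $q=(q_i,q_\alpha)$ of non-negative integers we construct a manifold $M_q$. We then show that one of them has $\mm_\lambda(k)\neq0$.

\smallskip

{\bf Step 1 : a toric variety.} Consider the $T$-modules
\[
E_0=\bigoplus_i\C_{v_i}^{\,q_i+1},\qquad E_\alpha=\C_{-\alpha}\oplus\C^{\,q_\alpha+1}.
\]
Let $\Pbb$ be the product of the spaces of lines in $E_0^*$ and in the $E_\alpha^*$. Let $\Ocal_0(1)$ and $\Ocal_\alpha(1)$ be the hyperplane bundles, whose spaces of sections are $E_0$ and $E_\alpha$.

Let $I$ index a basis of weight vectors of $E_0\oplus\bigoplus E_\alpha$. It is divided into blocks, one for each of these modules. Let $\varpi:\R^I\to\tgot$ be the linear map which sends each basis vector to its weight. The variety $\Pbb$ is toric, and its character lattice $\Gamma$ consists of the $z\in\Z^I$ whose sum over each block is zero. Put
\[
\Gamma'=\{z\in\tfrac1\nu\Gamma\ :\ \varpi(z)\in\Lambda\}\supset\Gamma .
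\]
Let $Y$ be a smooth projective toric variety with character lattice $\Gamma'$, whose fan refines that of $\Pbb$. The map $\varpi:\Gamma'\to\Lambda$ defines an action of $T$ on $Y$, and the toric morphism $Y\to\Pbb$ is surjective and $T$-equivariant. We pull back the hyperplane bundles to $Y$.

The bundle $\Ocal_0(k)\otimes\bigotimes\Ocal_\alpha(1)$ is generated by its sections on $Y$. So it has no higher cohomology, and its sections are given by the lattice points of its polytope \cite[Sections 3.4 and 3.5]{Fu}. These are the points $z\in\frac1\nu\Z^I$ with non-negative coordinates, with block sums $k,1,\dots,1$, and with $\varpi(z)\in\Lambda$. The section attached to $z$ has weight $\varpi(z)$.

To such a $z$ we associate a point $x\in\Scal$: we let $x_i$ be the sum of the coordinates belonging to $\C_{v_i}^{q_i+1}$, and $x_\alpha$ the coordinate belonging to $\C_{-\alpha}$. Then $\varpi(z)=\omega(x)$. Counting the $z$ above each $x$, we get
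\begin{equation}\label{eq.toric}
RR^T\Big(Y,\Ocal_0(k)\otimes\bigotimes_\alpha\Ocal_\alpha(1)\Big)=\sum_{x\in\Scal}p_q(x)\,\C_{\omega(x)},
\end{equation}
where
\[
p_q(x)=\prod_i\binom{\nu x_i+q_i}{q_i}\prod_\alpha\binom{\nu(1-x_\alpha)+q_\alpha}{q_\alpha}.
\]

\smallskip

{\bf Step 2 : the almost complex structure.} Let $\Sigma_0$ be the product of $\Pbb^1$ and a curve of genus $2$, blown up at four points. Its Todd genus is $-1$ and its Euler number is $0$. Thus it has a nowhere vanishing vector field, and $\T\Sigma_0$ contains a trivial smooth complex line bundle. Let $\Sigma$ be the product of $\sum_\alpha(q_\alpha+1)$ copies of $\Sigma_0$, with trivial $T$-action. Put
\[
M_q=G\times_T(Y\times\Sigma),\qquad L=G\times_T\Ocal_0(1).
\]
We give $L$ the connection induced by the Fubini-Study connection and by the canonical connection of $G\to G/T$. The $T$-moment map $f_Y$ of $\Ocal_0(1)$ has image $P$, and $f([g;y,\varsigma])=g\cdot f_Y(y)$. Hence $f(M_q)=G\cdot P$.

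Let $J_0$ be the direct sum complex structure on
\[
\T M_q=G\times_T\Big(\bigoplus_{\alpha>0}\C_\alpha\oplus\T Y\oplus\T\Sigma\Big).
\]
By the choice of $\Sigma$, this bundle contains $G\times_T\bigoplus_\alpha E_\alpha^*$. So it contains the sum of the tautological line bundles $G\times_T\Ocal_\alpha(-1)$. We let $J$ be $-J_0$ on this sum of line bundles, and $J_0$ on its orthogonal complement.

For a Hermitian line bundle $\mathbb L$, the Clifford module $\wedge\overline{\mathbb L}$ is $(\wedge\mathbb L)\otimes\mathbb L^{-1}$ with the opposite grading. So, up to sign, replacing $J_0$ by $J$ amounts to twisting by $G\times_T\bigotimes\Ocal_\alpha(1)$. We apply (L3) to the fibration $M_q\to F$, and use (\ref{eq.toric}). Since the Todd genus of $\Sigma$ is $\pm1$, we obtain, for the structure $J$,
\[
RR^G(M_q,L^k)=\pm\sum_{x\in\Scal}p_q(x)\,RR^G(F,L_{\omega(x)}).
\]

\smallskip

{\bf Step 3 : the choice of $q$.} Let $c(x)$ be the multiplicity of $V_\lambda$ in $RR^G(F,L_{\omega(x)})$. Neither $\Scal$ nor $c$ depends on $q$, and $c(x^0)=1$. Each factor of $p_q$ is a polynomial in a single coordinate, of degree exactly $q_i$ or $q_\alpha$. So the $p_q$ span all polynomials in $x$, and hence all functions on the finite set $\Scal$. Therefore $\sum_{x\in\Scal}p_q(x)c(x)\neq0$ for some $q$. For this $q$ we have $\mm_\lambda(k)\neq0$ on $M_q$. $\Box$

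\begin{coro}\label{coro.horn}
We have $K_\lambda=O_{\lambda+\rho}+O_\rho$.
\end{coro}

{\em Proof :} Lemma \ref{lem.convex} gives one inclusion. Let $\xi\in\lambda+\Zcal$ be rational, and choose $\nu\geq1$ with $\nu\xi\in\Lambda$. We apply Theorem {\bf C} to the group $G\times S^1$, the weight $(\lambda,0)$, $k=1$, and the segment $P$ from $(0,-1)$ to $(\nu\xi,\nu-1)$. This segment meets $\ggot\times\{0\}$ only at $(\xi,0)$. By Theorem {\bf A}, $G\cdot P$ meets $(O_{\lambda+\rho}+O_\rho)\times\{0\}$. Hence $\xi\in O_{\lambda+\rho}+O_\rho$. We conclude by density. $\Box$

\medskip

For $\lambda=0$, Corollary \ref{coro.horn} is the saturated form of Kostant's conjecture on $V_\rho\otimes V_\rho$, proved by Chiriv\`\i, Kumar and Maffei \cite{CKM}. For multiples of $\rho$ it is due to Biswal and Jeralds \cite{BJ}. Their proofs use the Belkale-Kumar inequalities, which can also be applied to general $\lambda$.

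\subsection{Proof of Corollary D}

Let $K\ni\lambda$ be closed and invariant. Suppose that $P$ is a polytope with vertices in $\Lambda$ such that $kP$ meets $K_\lambda$ and does not meet $K$. For the manifold given by Theorem {\bf C}, the points of $K$ are not values of $kf$. So they are regular values, and $\Mcal_{\lambda,k}$ is empty. Since $\mm_\lambda(k)\neq0$, the set $K$ is not $(\lambda,k)$-sufficient. It remains to find $P$ in each case.

\smallskip

(i) Let $K\subsetneq K_\lambda$. There is a rational point $\xi\in\lambda+\Zcal$ outside $K$. Let $\gamma\neq0$ be a central element of $\ggot$. The function $\langle\cdot,\gamma\rangle$ is constant on $K_\lambda$. Choose $v\in\Lambda$ with $\langle kv-\xi,\gamma\rangle\neq0$, and $\nu\geq1$ with $\nu\xi/k\in\Lambda$. Take
\[
P=[\,v,\ v+\nu(\xi/k-v)\,].
\]
Then $kP\cap K_\lambda=\{\xi\}$, so $kP$ does not meet $K$.

\smallskip

(ii) Let $K$ be compact, convex and invariant. If it does not contain $\conv(O_\theta)$, then $\theta\notin K$. For $k=1$, take $P=\{\theta\}$. Suppose now that $\dim\tgot\geq2$. Consider the points $\zeta\in\tgot\setminus\{\theta\}$ such that the line through $\theta$ and $\zeta$ does not meet $K$. They form a non-empty open cone with vertex $\theta$. This cone contains a point $kv$ with $v\in\Lambda$. Take $P=[v,\,v+\theta-kv]$. Then $kP$ lies on such a line and contains $\theta$.

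\smallskip

(iii) For a torus, $K_0=\{0\}$. For a non-abelian group of rank at least $2$, the set $\{0\}$ is not sufficient, by (ii). The remaining groups are $SU(2)$ and $SO(3)$. If $\theta/k\in\Lambda$, take $P=\{\theta/k\}$. This excludes $k=1,2$ for $SU(2)$, and $k=1$ for $SO(3)$.

For the other values of $k$, suppose that $0$ is a regular value, and let $m$ be a point with $\ggot_m\neq0$. Then $f(m)\neq0$ by Lemma \ref{lem.abstract} (iii). So $\ggot_m$ is a Cartan subalgebra, and $f(m)$ is conjugate to a non-zero weight. Hence $\|kf(m)\|>\|\theta\|$. Thus (H) holds, and Theorem {\bf B} applies.

The same argument shows that, for $SU(2)$, the union of the orbits through $0$, $\rho$ and $\theta$ is $(0,1)$-sufficient, as stated in the introduction. $\Box$

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, {\em Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

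\bibitem{BG} F. A. Berezin and I. M. Gelfand, Some remarks on the theory of spherical functions on symmetric Riemannian manifolds, {\em Trudy Moskov. Mat. Obshch.} 5 (1956), 311--351.

\bibitem{BJ} R. Biswal and S. Jeralds, Components of $V(m\rho)\otimes V(n\rho)$, arXiv:2605.29802.

\bibitem{Br} M. Braverman, Index theorem for equivariant Dirac operators on non-compact manifolds, {\em K-Theory} 27 (2002), 61--101.

\bibitem{CKT} A. Cannas da Silva, Y. Karshon and S. Tolman, Quantization of presymplectic manifolds and circle actions, {\em Trans. Amer. Math. Soc.} 352 (2000), 525--552.

\bibitem{CKM} R. Chiriv\`\i, S. Kumar and A. Maffei, Components of $V(\rho)\otimes V(\rho)$, {\em Transform. Groups} 22 (2017), 645--650.

\bibitem{Fu} W. Fulton, {\em Introduction to toric varieties}, Ann. of Math. Studies 131, Princeton University Press, 1993.

\bibitem{GS} V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, {\em Invent. Math.} 67 (1982), 515--538.

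\bibitem{HS} P. Hochs and Y. Song, Equivariant indices of $\mathrm{Spin}^c$-Dirac operators for proper moment maps, {\em Duke Math. J.} 166 (2017), 1125--1178.

\bibitem{JK} L. Jeffrey and F. Kirwan, Localization and the quantization conjecture, {\em Topology} 36 (1997), 647--693.

\bibitem{Kar} Y. Karshon, Moment maps and non-compact cobordisms, {\em J. Differential Geom.} 49 (1998), 183--201.

\bibitem{Kaw} T. Kawasaki, The index of elliptic operators over $V$-manifolds, {\em Nagoya Math. J.} 84 (1981), 135--157.

\bibitem{Ko} B. Kostant, On convexity, the Weyl group and the Iwasawa decomposition, {\em Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 413--455.

\bibitem{MZ} X. Ma and W. Zhang, Geometric quantization for proper moment maps: the Vergne conjecture, {\em Acta Math.} 212 (2014), 11--57.

\bibitem{Mei96} E. Meinrenken, On Riemann-Roch formulas for multiplicities, {\em J. Amer. Math. Soc.} 9 (1996), 373--389.

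\bibitem{Mei98} E. Meinrenken, Symplectic surgery and the $\mathrm{Spin}^c$-Dirac operator, {\em Adv. Math.} 134 (1998), 240--277.

\bibitem{MS} E. Meinrenken and R. Sjamaar, Singular reduction and quantization, {\em Topology} 38 (1999), 699--762.

\bibitem{P} P.-E. Paradan, Localization of the Riemann-Roch character, {\em J. Funct. Anal.} 187 (2001), 442--509; arXiv:math/9911024.

\bibitem{P11} P.-E. Paradan, Formal geometric quantization II, {\em Pacific J. Math.} 253 (2011), 169--211.

\bibitem{PV17} P.-E. Paradan and M. Vergne, Equivariant Dirac operators and differentiable geometric invariant theory, {\em Acta Math.} 218 (2017), 137--199.

\bibitem{PV19} P.-E. Paradan and M. Vergne, Witten non abelian localization for equivariant K-theory, and the $[Q,R]=0$ theorem, {\em Mem. Amer. Math. Soc.} 261 (2019), no. 1257.

\bibitem{TZ} Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin-Sternberg, {\em Invent. Math.} 132 (1998), 229--259.

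\end{thebibliography}

\end{document}
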